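# A short proof of Lei's $\ell_{2\to\infty}$ eigenspace perturbation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei (2019) proved a general row-wise perturbation bound for the eigenspaces of a symmetric random matrix with possibly dependent entries. His proof combines a leave-one-out argument, contour integrals and a multiscale partition of the spectrum. We give a short elementary proof that needs neither the integrals nor the partition. The idea is to perturb $U\Lambda^{-1}$, the eigenvectors divided by their eigenvalues, instead of $U$. The proof also improves the constant, the failure probability and the dependence on the condition number. One of Lei's hypotheses must be read as his proof uses it, and we show by example that this is necessary.

## 1. The theorem and what is new

### 1.1 Notation

For a matrix $M$, let $M_k^T$ be its $k$th row and $\|M\|$ its operator norm. Write
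$$|M|=\|M\|_{2\to\infty}=\max_k\|M_k\|.$$
We use $|M|\le\|M\|$ and $|MM'|\le |M|\,\|M'\|$ throughout. If a square matrix has singular value decomposition $H=O_1\Sigma O_2^T$, put $\operatorname{sgn}(H)=O_1O_2^T$.

Fix a block of indices $J=\{s+1,\dots,s+r\}\subseteq\{1,\dots,n\}$. Let $B$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1(B)\ge\dots\ge\lambda_n(B)$. Put $\Lambda_B=\operatorname{diag}(\lambda_j(B))_{j\in J}$. Let $U_B\in\mathbb R^{n\times r}$ hold corresponding orthonormal eigenvectors, chosen measurably in $B$, and put $Q_B=I-U_BU_B^T$. Terms and conditions involving an eigenvalue of index $0$ or $n+1$ are always omitted.

Let $A^*$ be a deterministic symmetric matrix and $A=A^*+E$ a random symmetric matrix. We write $\lambda_j,\Lambda,U$ for the objects belonging to $A$, and $\lambda_j^*,\Lambda^*,U^*,Q^*$ for those belonging to $A^*$. The columns of $\bar U^*$ are an orthonormal basis of the range of $A^*$. Define
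$$\lambda_{\min}=\min_{j\in J}|\lambda_j^*|,\qquad \Delta=\min\{\lambda_s^*-\lambda_{s+1}^*,\ \lambda^*_{s+r}-\lambda^*_{s+r+1},\ \lambda_{\min}\},$$
and assume $\Delta>0$. Put $\kappa=\|\Lambda^*\|/\lambda_{\min}$ and $\bar\kappa=\min\{\kappa,2r\}$.

The first-order approximation of $U$ is
$$V=AU^*(\Lambda^*)^{-1}=U^*+EU^*(\Lambda^*)^{-1},\qquad\text{and}\qquad |V|\le v:=|U^*|+\frac{|EU^*|}{\lambda_{\min}}.$$
Finally, let
$$\xi_1=\frac{|A^*|}{\lambda_{\min}},\qquad \xi_2=\Big(\frac{\max_{i,j}|A^*_{ij}|}{\lambda_{\min}}\Big)^{1/2},\qquad \xi_3=|\bar U^*|.$$
Terms containing $\xi_2$ are included only when $A^*$ is positive semidefinite.

### 1.2 Lei's theorem

Fix $\delta\in(0,1)$. The parameters below are deterministic and nonnegative, and may depend on $\delta$.

**A1.** There are symmetric random matrices $A^{(1)},\dots,A^{(n)}$ such that the law of each pair $(A_k,A^{(k)})$ is within total variation distance $\delta/n$ of the product of its marginals. With probability at least $1-\delta$, for all $k$ we have $\|A-A^{(k)}\|\le L_1$ and, for all intervals $S\subseteq J$,
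$$\|(A-A^{(k)})U\Pi_S\|\le\Big(L_2\max_{j\in S}|\lambda_j^*|+L_3\min_{j\in S}|\lambda_j^*|\Big)|U\Pi_S|.\tag{1}$$
Here $\Pi_S$ is the diagonal projection that keeps the columns indexed by $S$.

**A2.** With probability at least $1-\delta$,
$$\max_{s\le j\le s+r+1}|\lambda_j-\lambda_j^*|\le\lambda_-,\qquad \|EU^*\|\le E_+,\qquad\|E\bar U^*\|\le\bar E_+,\qquad |E|\le E_\infty.$$

**A3.** For each $k$ and each fixed $W\in\mathbb R^{n\times r}$, with probability at least $1-\delta/n$,
$$\|E_k^TW\|\le N(W):=b_\infty|W|+b_2\|W\|.$$

**A4** (with parameter $L$)**.** We have $\Delta\ge4(\sigma+L_1+\lambda_-)$, where
$$\eta=E_\infty+b_\infty+b_2,\qquad\sigma=(L+1)\eta+E_+.$$

**Lei's theorem** [6, Theorem 2.3]**.** *Assume A1–A4 with $L=\bar\kappa L_2+L_3$. With probability at least $1-10\min\{r,1+\log_2\kappa\}\,\delta$,*
$$\min_{O^TO=I}|UO-V|\le\frac{72}{\Delta}\Big(\sigma v+\frac{b_2E_+}{\lambda_{\min}}+\min\big\{E_+\xi_1,\ \sqrt{\bar\kappa}\,\bar E_+\xi_2,\ \bar\kappa\bar E_+\xi_3\big\}\Big).\tag{2}$$

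**A correction to the printed statement.** In [6], the eigenvalue bound in A2 is printed only for $j\in J$. The proof there uses it for all $j$: see the proof of Proposition A.1 and Step II of Appendix A. Every application in [6] takes $\lambda_-$ to be a bound on $\|E\|$, which does cover all $j$. With $j\in J$ alone the theorem is false, as Section 5 shows. We have therefore included the two neighbouring indices $s$ and $s+r+1$, and we need no others. The symmetry of $A^{(k)}$ is likewise implicit in [6].

### 1.3 The result proved here

**Theorem 1.** *Let $L\ge0$. Assume A1–A4, with (1) replaced by*
$$\|(A-A^{(k)})U(\Lambda^*)^{-1}\|\le L\,|U|.\tag{3}$$
*Put $\xi=\min\{E_+\xi_1,\bar E_+\xi_2,\bar E_+\xi_3\}$. With probability at least $1-4\delta$,*
$$\big|U\operatorname{sgn}(U^TU^*)-V\big|\le\frac{24}{\Delta}\Big(\sigma v+\frac{b_2E_+}{\lambda_{\min}}+\xi\Big).\tag{4}$$

Lemma 2 shows that (1) implies (3) whenever
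$$L\ge\min\{r,\,1+\ln\kappa\}\,L_2+L_3.$$
Lei's value $L=\bar\kappa L_2+L_3$ satisfies this inequality. **So Theorem 1 and Lemma 2 imply Lei's theorem**, with his constant 4 in A4 unchanged. They also improve it in four ways.

- The factors $\sqrt{\bar\kappa}$ and $\bar\kappa$ disappear from the minimum.
- In $\sigma$, and hence in A4, $\bar\kappa$ can be replaced by $\min\{r,1+\ln\kappa\}$. For independent or locally dependent entries this factor disappears as well (Corollary 4).
- The constant is 24 and the failure probability is $4\delta$.
- The rotation is the standard one, $\operatorname{sgn}(U^TU^*)$. In [6, Remark 2.3], using this rotation requires replacing $\bar\kappa$ by $\kappa$.

Since $|V-U^*|\le|EU^*|/\lambda_{\min}$ and $\sigma\le\Delta/4$, the bound (4) also gives Lei's companion result [6, Theorem 2.4] in the form
$$\big|U\operatorname{sgn}(U^TU^*)-U^*\big|\le\frac{7|EU^*|}{\lambda_{\min}}+\frac{24}{\Delta}\Big(\sigma|U^*|+\frac{b_2E_+}{\lambda_{\min}}+\xi\Big).$$
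We do not treat the "diagonal surgery" variants in [6], which have different hypotheses.

### 1.4 Earlier work, and why this proof is simpler

Abbe, Fan, Wang and Zhong [1] established the approximation $U\approx V$ by a leave-one-out argument that ends in a self-bounding inequality. A related argument appears in Zhong and Boumal [12]. We keep that strategy. The theorem in [1] assumes that each row and column is independent of the other entries, and it loses powers of the condition number. Chen, Chi, Fan and Ma [4, Theorem 4.4] give a textbook treatment for low-rank matrices with independent noise. Lei allowed dependent entries and reduced the loss to $\bar\kappa$, adapting a partition of the spectrum due to Mao, Sarkar and Chakrabarti [8].

Later row-wise bounds under other hypotheses include [2, 7, 9, 10, 11]. In particular, Tang and Cape [10] obtain expansions without a condition number for the leading eigenvectors of independent-edge random graphs. They apply leave-one-out analysis to $EQ^*U$. Splitting off $Q^*U$, as we also do, goes back at least to Cape, Tang and Priebe [3]. I know of no proof of Lei's theorem in its full generality other than his own.

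The proofs in [1, 6] estimate unweighted eigenvectors and divide by $\lambda_{\min}$ afterwards. Deleting row $k$ of $A$ changes $AU$ by the row $U_k^T\Lambda$, so this order of operations costs a factor $\kappa$. Much of Lei's proof is spent reducing that loss. If $\Lambda^{-1}$ stays attached to $U$, the change is just $U_k^T$, and the loss does not occur. The six steps of [6, Appendix A] are replaced as follows.

| In [6] | Here |
|---|---|
| Steps I, III, IV: comparison of $A$ with $A^*$ and $A^{(k)}$, for eigenvalues of one sign | One lemma applied twice, for arbitrary signs (Lemma 3) |
| Step II: two contour integrals, estimated edge by edge | The identity (10) and Cauchy–Schwarz |
| Step V and the final step: a recursive partition of the spectrum, a bound for each block, and separate cases for $\kappa\le 2r$ and $\kappa>2r$ | One telescoping sum (Lemma 2) |

Sections 2 and 3 contain the whole proof. Beyond the spectral theorem and the singular value decomposition, the only result quoted is Weyl's inequality: $|\lambda_j(B)-\lambda_j(B')|\le\|B-B'\|$ for symmetric $B,B'$.

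## 2. Two lemmas

**Lemma 2.** *If (1) holds for all intervals $S\subseteq J$, then (3) holds with $L=\min\{r,1+\ln\kappa\}L_2+L_3$.*

*Proof.* Let $\mu_1<\dots<\mu_q$ be the distinct values of $|\lambda_j^*|$ for $j\in J$, and let $\mu_{q+1}=\infty$. Put
$$S_i=\{j\in J:|\lambda_j^*|\le\mu_i\},\qquad w_i=\mu_i^{-1}-\mu_{i+1}^{-1}>0.$$
Each $S_i$ is an interval because the eigenvalues are ordered. By telescoping, $\sum_iw_i\Pi_{S_i}$ equals $(\Lambda^*)^{-1}$ up to the signs of its diagonal entries. Changing the signs of columns preserves the operator norm, so (1) gives
$$\|(A-A^{(k)})U(\Lambda^*)^{-1}\|\le\sum_{i=1}^qw_i(L_2\mu_i+L_3\mu_1)\,|U|.$$
Now $\sum_iw_i\mu_1=1$. Since $1-x\le\min\{1,\ln(1/x)\}$ for $x>0$, we also have
$$\sum_iw_i\mu_i=1+\sum_{i<q}\Big(1-\frac{\mu_i}{\mu_{i+1}}\Big)\le\min\{r,\,1+\ln\kappa\}.\qquad\square$$

The second lemma is the Davis–Kahan argument [5], applied to $U\Lambda^{-1}$.

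**Lemma 3.** *Let $B$ be symmetric, $D=A-B$ and $g>0$. Suppose that $\Lambda$ and $\Lambda_B$ are invertible and that*
$$\lambda_i(A)-\lambda_{i+1}(B)\ge g,\qquad\lambda_i(B)-\lambda_{i+1}(A)\ge g\qquad\text{for }i\in\{s,s+r\}.\tag{5}$$
*Put $M=\Lambda_BU_B^TU\Lambda^{-1}$ and $\varepsilon=\|DU_B\|/g$. Then*
$$U\Lambda^{-1}=U_B\Lambda_B^{-1}M+Q_BU\Lambda^{-1},\tag{6}$$
*and the following bounds hold:*

- (a) $\|Q_BU\Lambda^{-1}\|\le\|DU\Lambda^{-1}\|/g$;
- (b) $\|Q_BU\|\le\varepsilon$;
- (c) $\|M-\operatorname{sgn}(U_B^TU)\|\le\varepsilon^2+\|DU_B\|\,\|\Lambda^{-1}\|$.

*Proof.* Identity (6) follows from $I=U_BU_B^T+Q_B$.

(a) Let $[c-h,c+h]$ be the smallest interval containing the diagonal entries of $\Lambda$. By (5), every eigenvalue of $B$ with index outside $J$ is at distance at least $h+g$ from $c$. So whenever $Y=Q_BY$,
$$\|BY-Y\Lambda\|\ge\|(B-cI)Y\|-\|Y(\Lambda-cI)\|\ge g\|Y\|.$$
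For $Y=Q_BU\Lambda^{-1}$ we have $BY-Y\Lambda=-Q_BDU\Lambda^{-1}$, which proves (a).

(b) Exchange the roles of $A$ and $B$ in the last display and take $Y=Q_AU_B$. Then $AY-Y\Lambda_B=Q_ADU_B$, so $\|Q_AU_B\|\le\varepsilon$. Let $t\in[0,1]$ be the least singular value of the square matrix $H=U_B^TU$. Then
$$\|Q_BU\|^2=\|I-H^TH\|=1-t^2=\|I-HH^T\|=\|Q_AU_B\|^2\le\varepsilon^2.$$

(c) We have $M=U_B^T(A-D)U\Lambda^{-1}=H-(DU_B)^TU\Lambda^{-1}$, and $\|H-\operatorname{sgn}(H)\|=1-t\le1-t^2\le\varepsilon^2$. $\square$

## 3. Proof of Theorem 1

**The good event.** For $B=A^{(k)}$, define $W_k=Q^*U_B\Lambda_B^{-1}$, with $W_k=0$ if $\Lambda_B$ is singular. This is a function of $A^{(k)}$. If $A_k$ and $A^{(k)}$ were independent, then by A3 the inequality
$$\|E_k^TW_k\|\le N(W_k)\tag{7}$$
would fail with probability at most $\delta/n$. By the total variation bound in A1, it fails with probability at most $2\delta/n$. So with probability at least $1-4\delta$, the events in A1 and A2 hold and (7) holds for every $k$. We work on this event, and the rest of the proof is deterministic.

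Put $g=\Delta-2\lambda_--L_1$. By A4,
$$g\ge4\sigma+3L_1,\qquad g-3\sigma\ge\Delta/4>0.$$
For $j\in J$, A2 and A4 give $|\lambda_j|\ge|\lambda_j^*|-\lambda_-\ge\max\{g,\,4L_1,\,\tfrac34|\lambda_j^*|\}$. Hence
$$\|\Lambda^{-1}\|\le\frac1g,\qquad L_1\|\Lambda^{-1}\|\le\frac14,\qquad\|\Lambda^*\Lambda^{-1}\|\le\frac43,\qquad\|\Lambda^{-1}\|\le\frac4{3\lambda_{\min}}.\tag{8}$$
If $B=A^*$ or $B=A^{(k)}$, then A2 and Weyl's inequality give $|\lambda_j(B)-\lambda_j^*|\le\lambda_-+L_1$ for $s\le j\le s+r+1$. Thus $\Lambda_B$ is invertible and (5) holds, so Lemma 3 applies to all these matrices.

Write
$$X=Q^*U\Lambda^{-1},\qquad O=\operatorname{sgn}(U^TU^*),\qquad d=|UO-V|=|U-VO^T|.$$
We must bound $d$. Note that $|U|\le d+v$.

**Step 1: comparison with $A^*$.** Apply Lemma 3 with $B=A^*$. The range of $U^*$ lies in that of $\bar U^*$, so
$$\varepsilon=\frac{\|EU^*\|}{g}\le\frac{\min\{E_+,\bar E_+\}}{g}\le1.$$
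Multiplying (6) on the left by $A=A^*+E$ gives
$$U=VM+A^*X+EX.$$
By (c) and (8), $\|M-O^T\|\le\varepsilon^2+\varepsilon\le2E_+/g$. Therefore
$$gd\le2E_+v+g|A^*X|+g|EX|.\tag{9}$$
From (b), (8) and $Q^*U=U-U^*(U^{*T}U)$ we also obtain
$$\|X\|\le\frac{4\min\{E_+,\bar E_+\}}{3g\lambda_{\min}},\qquad|X|\le\frac{|U|+|U^*|}{g}\le\frac{d+2v}{g}.$$

**Step 2: the term $A^*X$.** Let $\bar P=\bar U^*\bar U^{*T}$. The matrices $A^*$, $Q^*$ and $\bar P$ commute, and $\bar PA^*=A^*$. Since $A^*U\Lambda^{-1}=U-EU\Lambda^{-1}$, we get
$$A^*X=\bar PQ^*U-Q^*(\bar PE)U\Lambda^{-1}.\tag{10}$$
Here $\|\bar PE\|=\|E\bar U^*\|\le\bar E_+$, so (b) and (8) give $\|A^*X\|\le2\bar E_+/g$.

We can now bound the rows of $A^*X$ in three ways. First,
$$|A^*X|\le|A^*|\,\|X\|\le\frac{2E_+\xi_1}{g}.$$
Second, suppose that $A^*$ is positive semidefinite. Then $|(A^*)^{1/2}|^2=\max_iA^*_{ii}$ and $\|(A^*)^{1/2}X\|^2=\|X^TA^*X\|\le\|X\|\,\|A^*X\|$. Hence
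$$|A^*X|\le\Big(\max_iA^*_{ii}\cdot\|X\|\,\|A^*X\|\Big)^{1/2}\le\frac{2\bar E_+\xi_2}{g}.$$
Third,
$$|A^*X|=|\bar U^*\bar U^{*T}A^*X|\le|\bar U^*|\,\|A^*X\|\le\frac{2\bar E_+\xi_3}{g}.$$
Together these give
$$g|A^*X|\le2\xi.\tag{11}$$

**Step 3: the term $EX$.** Fix $k$ and apply Lemma 3 with $B=A^{(k)}$. Multiplying (6) on the left by $Q^*$ gives
$$X=W_kM+R,\qquad R=Q^*Q_BU\Lambda^{-1},$$
where $M$ now belongs to this choice of $B$. By (a), (3) and (8),
$$\|R\|\le\frac{\|DU(\Lambda^*)^{-1}\|\,\|\Lambda^*\Lambda^{-1}\|}{g}\le\frac{4L}{3g}(d+v).$$
Since $\|DU_B\|\le L_1\le g/3$, (c) and (8) show that $M$ is within $\frac19+\frac14=\frac{13}{36}$ of an orthogonal matrix. So $M$ is invertible, and $\|M\|\,\|M^{-1}\|\le\frac{49}{23}<\frac94$.

We have $W_k=(X-R)M^{-1}$, and therefore
$$N(W_k)\le\big(N(X)+(b_\infty+b_2)\|R\|\big)\|M^{-1}\|.$$
Combining this with (7) gives
$$\|E_k^TX\|\le N(W_k)\|M\|+E_\infty\|R\|\le\tfrac94\big(b_\infty|X|+b_2\|X\|+\eta\|R\|\big).$$
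Insert the bounds on $|X|$, $\|X\|$ and $\|R\|$, use $b_\infty\le\eta$, and take the maximum over $k$:
$$g|EX|\le3(L+1)\eta\,(d+2v)+\frac{3b_2E_+}{\lambda_{\min}}.\tag{12}$$

**Conclusion.** Substitute (11) and (12) into (9). Since $\sigma=(L+1)\eta+E_+$,
$$(g-3\sigma)\,d\le6\sigma v+\frac{3b_2E_+}{\lambda_{\min}}+2\xi.$$
As $g-3\sigma\ge\Delta/4$, this proves (4). $\square$

## 4. Independent and locally dependent entries

In the standard models, (3) can be checked directly, and Lemma 2 is not needed.

**Corollary 4.** *Suppose that for each $k$ there is a set $\mathcal N_k$ of at most $m$ indices such that $A_k$ is independent of $(A_{ij})_{i,j\notin\mathcal N_k}$. Assume A2–A4 with*
$$L_1=\sqrt{2m}\,(|A^*|+E_\infty),\qquad L=\tfrac54\sqrt m.$$
*Then (4) holds with probability at least $1-4\delta$.*

Independent entries are the case $m=1$. For comparison, [6, Proposition 2.1] gives the same $L_1$ together with $L_2=m$, so Lei's value of $L$ is at least $\bar\kappa m$.

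*Proof.* Let $P$ be the coordinate projection onto $\mathcal N_k$. The matrix $A^{(k)}=(I-P)A(I-P)$ is independent of $A_k$, and
$$D:=A-A^{(k)}=PA+(I-P)AP.$$
On the event in A2, the Frobenius norms of $PA$ and $AP$ are at most $\sqrt m\,|A|\le L_1/\sqrt2$. The two summands of $D$ have disjoint supports, so $\|D\|\le\|D\|_F\le L_1$. Using $AU=U\Lambda$, we get
$$DU(\Lambda^*)^{-1}=(PU)\Lambda(\Lambda^*)^{-1}+(I-P)(AP)(PU)(\Lambda^*)^{-1}.$$
By A2 and A4, its norm is at most
$$\Big(1+\frac{\lambda_-+L_1}{\lambda_{\min}}\Big)\|PU\|\le\tfrac54\sqrt m\,|U|.$$
So (3) holds and Theorem 1 applies. $\square$

## 5. Why A2 must include the neighbouring eigenvalues

**Proposition 5.** *If the eigenvalue bound in A2 is required only for $j\in J$, then Lei's theorem is false, whatever constant replaces 72.*

*Proof.* Take $s=0$, $r=1$, $\delta<1/10$ and $\theta=(n-1)^{-1/2}\le1/24$. Let $e_1$ be the first coordinate vector, and let $w=\theta(0,1,\dots,1)^T$, a unit vector. Put
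$$A^*=e_1e_1^T,\qquad E=(1+\theta)ww^T.$$
Since $A$ is deterministic, A1 holds with $A^{(k)}=A$ and $L_1=L_2=L_3=0$. The weakened A2 and A3 hold with
$$\lambda_-=b_\infty=\theta,\qquad E_+=\bar E_+=0,\qquad E_\infty=b_2=2\theta.$$
Then $\sigma=5\theta$ and $\Delta=v=1$, so A4 holds. The right side of (2) is $72\cdot5\theta$, which tends to $0$ as $n\to\infty$. But $U=\pm w$ and $V=e_1$, so the left side equals $1$. $\square$

The failure persists for independent centered noise. Keep $s=0$ and $r=1$, and take $A^*=(h-1)e_1e_1^T$ and $E=0\oplus G_1\oplus\dots\oplus G_p$. Here the $G_i$ are independent symmetric $h\times h$ matrices with independent uniform signs on and above the diagonal.

We always have $h-1\le\lambda_1\le h$. So the weakened A2 and A3 hold with $\lambda_-=b_\infty=1$, $E_+=\bar E_+=0$ and $E_\infty=b_2=\sqrt h$. Obtain $A^{(k)}$ by setting row and column $k$ of $E$ to zero. As in Section 4, $\|(A-A^{(k)})U\|\le(h+\sqrt h)|U|$, so for $h\ge4$ A1 holds with $L_1=\sqrt{2h}$, $L_2=2$ and $L_3=0$.

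For large $h$, A4 holds and the right side of (2) is $O(h^{-1/2})$, uniformly in $p$. As $p\to\infty$, with probability tending to one some $G_i$ is the all-ones matrix. In that case $\lambda_1=h$ and $U\perp e_1=V$, so the left side of (2) is at least $1$.
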